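\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vn}{{\bf n}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vQ}{{\bf Q}}
\newcommand{\vA}{{\bf A}}
\newcommand{\vM}{{\bf M}}
\newcommand{\vN}{{\bf N}}
\newcommand{\vX}{{\bf X}}
\newcommand{\vY}{{\bf Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\Tr}{Tr}

\title{Director fields for liquid crystals: a short proof of the equivalence of the Landau-de Gennes and Ericksen theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

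\begin{document}
\maketitle

\begin{abstract}
Bedford showed that the uniaxial and biaxial Landau-de Gennes theories are equivalent to theories of Ericksen type, provided that in two and three dimensions the directors may be special functions of bounded variation. We give a short proof of these equivalences on an arbitrary bounded domain. Each director is obtained by normalising a column of a rank-one matrix which is a Lipschitz function of $\vQ$, and the coarea formula tells us where to change column. No orientability or lifting theorem is quoted.
\end{abstract}

\section{Introduction}

A variational model of a liquid crystal is not complete until one has said how singular its order parameter may be. This matters when two models are compared. The Landau-de Gennes theory describes the material by a symmetric traceless matrix $\vQ$, and Ericksen's theory by a scalar $s$ and a unit vector $\vn$. The two are formally related by $\vQ=s(\vn\otimes\vn-\frac13I)$. However $\vQ$ does not see the sign of $\vn$, and in more than one dimension there may be no choice of signs which makes $\vn$ a Sobolev map. Bedford \cite{Bedford} proved that the theories are nevertheless equivalent if $\vn$ is allowed to be, locally and away from the isotropic set, a special function of bounded variation (SBV). He also proved a biaxial version with two directors. These are Theorems 5.8 and 5.9 of \cite{Bedford}, whose numbering we take from the arXiv version. We reprove them as Theorems \ref{thm:uni} and \ref{thm:bi}, and we also recover their one-dimensional counterparts.

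\vspace{3mm}

The difficulty lies in choosing the signs. In \cite{Bedford} the line field $\vn\otimes\vn$ is first extracted from $\vQ$ by matrix inequalities and division lemmas. It is then oriented on each cube of a Whitney decomposition by means of the theorem of Ball and Zarnescu \cite{BZ}, and the traces on adjacent cubes are compared. More general lifting theorems have appeared since. Ignat and Lamy \cite{IL} lift BV line fields by averaging over the rotation group, following D\'avila and Ignat \cite{DI}, and Canevari and Orlandi \cite{CO} treat universal coverings of compact manifolds. The closest work to ours is that of Conti, Crismale, Garroni and Malusa \cite[Theorem 2.12]{CCGM}, who use the coarea formula to give a short proof of SBV lifting for finite quotients of the orthogonal group. Cuts along generic level sets were also used by Parusi\'nski and Rainer \cite{PR} to select roots of polynomials. The idea of cutting along a good level set is therefore not ours.

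\vspace{3mm}

The theorems of \cite{IL,CO,CCGM} just mentioned concern compact targets, whereas here $s$ may vanish and need not be continuous. To pass from one of them to the equivalence one must still extract the line field, localise to sets on which $|s|$ is bounded below, lift there, and patch the results together. Our simplification is to replace the lifting theorem and all of these steps by one formula. If $\lambda_2$ is the middle eigenvalue of a uniaxial $\vQ$, then $\vA=\vQ-\lambda_2I$ equals $s\,\vn\otimes\vn$, so every column of $\vA$ is parallel to $\vn$. The maps
\[
 \frac{\vA\ve_i}{\max\{|\vA\ve_i|,\delta\}}\qquad(i=1,2,3,\ \delta>0)
\]
are Lipschitz functions of $\vQ$. Hence they are Sobolev on the whole domain, and each equals $\pm\vn$ where its column is longer than $\delta$. We list countably many of them and, at each point, use the first whose column is long enough. In the biaxial case we do the same with the positive and negative parts of $\vQ-\lambda_2I$.

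\vspace{3mm}

Section \ref{sec:prelim} fixes the energies and the textbook facts that we use. Section \ref{sec:lemmas} contains three lemmas, including the biaxial energy calculation which is omitted in \cite{Bedford}. Section \ref{sec:1d} treats one dimension. The main results are in Section \ref{sec:23d}, which does not depend on Section \ref{sec:1d}.

\section{Continuum theories and Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^d$ is a bounded domain with $d\leqslant3$. Nothing is assumed about its boundary or topology. We put $\partial_a=0$ for $a>d$, and matrices carry the Frobenius inner product. The Landau-de Gennes energy, with twist $t\in\R$, is
\begin{equation}\label{IL}
 I_L(\vQ)=\int_\Omega|\nabla\vQ|^2+4t\,\vQ\cdot\nabla\times\vQ+3t^2|\vQ|^2+\psi_B(\vQ)\,dx,
\end{equation}
where $(\nabla\times\vQ)_{ij}=\sum_{a,b}\epsilon_{jab}\partial_a\vQ_{ib}$ and
$\psi_B(\vQ)=\frac{\bar a}{2}\Tr\vQ^2+\frac{\bar b}{3}\Tr\vQ^3+\frac{\bar c}{4}(\Tr\vQ^2)^2$ with $\bar c>0$. It takes values in $(-\infty,\infty]$ on
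\[
 \mathcal A:=\left\{\vQ\in W^{1,2}(\Omega,\R^{3\times3})\ \middle|\ \vQ^T=\vQ,\ \Tr\vQ=0\right\}.
\]
We write $\mathcal A_u$ for the set of $\vQ\in\mathcal A$ which are uniaxial, that is, have a repeated eigenvalue almost everywhere. The uniaxial and biaxial representations are
\begin{align}
 \vQ&=s\left(\vn\otimes\vn-\tfrac13I\right),\label{U}\\
 \vQ&=s_1\left(\vn\otimes\vn-\tfrac13I\right)+s_2\left(\vm\otimes\vm-\tfrac13I\right),
 \qquad s_1\geqslant0\geqslant s_2,\quad s_1s_2\,\vn\cdot\vm=0.\label{B}
\end{align}
With $w(\vn):=|\nabla\vn|^2+2t\,\vn\cdot\nabla\times\vn+t^2$, the corresponding Ericksen energies are
\begin{align}
 I_E(\vn,s)&=\int_\Omega2s^2w(\vn)+\tfrac23|\nabla s|^2+\sigma(s)\,dx,\label{IE}\\
 I_{BE}(\vn,\vm,s_1,s_2)&=\int_\Omega2s_1^2w(\vn)+2s_2^2w(\vm)
 +\tfrac13\left(|\nabla(s_1-s_2)|^2+|\nabla s_1|^2+|\nabla s_2|^2\right)+\tilde\sigma(s_1,s_2)\notag\\
 &\qquad-2s_1s_2\left(|\vm^T\nabla\vn-t\,\vn\times\vm|^2+|\vn^T\nabla\vm-t\,\vm\times\vn|^2-t^2\right)dx.\label{IBE}
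\end{align}
Here $\tilde\sigma(s_1,s_2):=\psi_B\big(\frac13{\rm diag}(2s_1-s_2,\,-s_1-s_2,\,2s_2-s_1)\big)$ and $\sigma(s):=\tilde\sigma(s,0)$. Thus $\sigma(s)=\frac a2s^2+\frac b3s^3+\frac c4s^4$ with $(\bar a,\bar b,\bar c)=(\frac32a,\frac92b,\frac94c)$, as in \cite{Bedford}.

Directors are measurable maps $\Omega\to\Sp$. The symbol $\nabla\vn$ denotes the approximate gradient, and it is set to zero where the scalar belonging to $\vn$ vanishes. Lemma \ref{lem:columns} will show that this makes sense for every director that we consider.

\begin{definition}
Minimising $I_L$ over $\mathcal A_u$ is \emph{equivalent} to minimising $I_E$ over a set $\mathcal B$ if \eqref{U} maps $\mathcal B$ onto $\mathcal A_u$ and $I_L(\vQ)=I_E(\vn,s)$ for every $(s,\vn)\in\mathcal B$. Equivalence in the biaxial case is defined in the same way, using $\mathcal A$, $I_{BE}$ and \eqref{B}.
\end{definition}

Equivalent problems have the same infimum, and their minimisers correspond. By Lemma \ref{lem:split}, the correspondence is one-to-one apart from the pointwise sign of each director and its values where its scalar vanishes.

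\begin{remark}
The orthogonality in \eqref{B} says that $\vn$ and $\vm$ belong to an eigenframe of $\vQ$. It is not displayed in the admissible sets of \cite{Bedford}, but it is used there in the proof of Lemma 3.7, and without it the energies do not correspond. Indeed, constant fields $\vn=\vm$ and $s_1=-s_2=r$ give $\vQ=0$, while $I_{BE}=(2t^2r^2+\bar ar^2+\bar cr^4)|\Omega|$.
\end{remark}

For $s\in W^{1,2}(\Omega)$, taken to be the precise representative, the isotropic set is
\[
 C_s:=\bigcap_{\epsilon>0}\overline{\{|s|\leqslant\epsilon\}}.
\]
By compactness,
\begin{equation}\label{below}
 V\subset\subset\Omega\setminus C_s\quad\Longrightarrow\quad V\subset\{|s|>\epsilon\}\ \text{ for some }\epsilon>0.
\end{equation}
In \cite{Bedford} this set is written without the absolute value. That can only enlarge it, and the proofs below hold for either version.

We write $SBV^2(\Omega)$ for the set of $u\in SBV(\Omega)$ with $\nabla u\in L^2$ and $\mathcal H^{d-1}(S_u)<\infty$, where $S_u$ is the approximate discontinuity set. It contains $W^{1,2}(\Omega)$. We use the following standard facts.

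\begin{enumerate}
\item[(F1)] If $u\in W^{1,2}(\Omega,\R^k)$ and $\Phi:\R^k\to\R^l$ is Lipschitz, then $\Phi(u)\in W^{1,2}(\Omega,\R^l)$.
\item[(F2)] If $f\in W^{1,1}(\Omega)$, then for almost every $\delta$ the set $E=\{f>\delta\}$ has finite perimeter in $\Omega$, and so $\chi_E\in SBV^2(\Omega)$. This is the coarea formula together with the structure of sets of finite perimeter \cite[Theorems 3.40, 3.59, 3.61]{AFP}.
\item[(F3)] $SBV^2(\Omega)\cap L^\infty(\Omega)$ is closed under sums and products, by the chain rule \cite[Theorem 3.96]{AFP}.
\item[(F4)] A map $v\in BV_{loc}$ is approximately differentiable almost everywhere, and its approximate gradient is the density of the absolutely continuous part of $Dv$ \cite[Section 6.1.3]{EG}. Approximate differentiability means differentiability along a set of density one. Hence the product rule holds, and a measurable map which agrees with $v$ on a measurable set $G$ has the approximate gradient $\nabla v$ almost everywhere on $G$.
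\end{enumerate}

\section{Preceding Lemmas}\label{sec:lemmas}

We call $\vA\in W^{1,2}(\Omega,\R^{3\times3})$ a \emph{rank-one field} if it is symmetric and of rank at most one almost everywhere. Its trace $s$ then lies in $W^{1,2}(\Omega)$. A \emph{director for} $\vA$ is a measurable map $\vn:\Omega\to\Sp$ with $\vA=s\,\vn\otimes\vn$ almost everywhere. The first lemma splits $\vQ$ into rank-one fields, the second identifies their directors, and the third compares the energies.

\begin{lemma}\label{lem:split}
For every $\vQ\in\mathcal A$ there are rank-one fields $\vA_1,\vA_2$, with traces $s_1\geqslant0\geqslant s_2$, such that
\[
 \vA_1\vA_2=0\quad\text{and}\quad\vQ=\vA_1+\vA_2-\tfrac13(s_1+s_2)I.
\]
If $\vQ\in\mathcal A_u$, then $\vA=\vA_1+\vA_2$ is itself a rank-one field. Every representation \eqref{B} of $\vQ$ has $s_1\vn\otimes\vn=\vA_1$ and $s_2\vm\otimes\vm=\vA_2$, and every representation \eqref{U} has $s\,\vn\otimes\vn=\vA$.
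\end{lemma}

\begin{proof}
Let $\lambda_2(\vQ)$ be the middle eigenvalue of $\vQ$ and put $\vM:=\vQ-\lambda_2(\vQ)I$. Write $\vM=\vM^+-\vM^-$, where $\vM^\pm$ are positive semidefinite and $\vM^+\vM^-=0$. Set $\vA_1:=\vM^+$ and $\vA_2:=-\vM^-$. The middle eigenvalue of $\vM$ is zero, so $\vA_1$ and $\vA_2$ have rank at most one, and so does $\vM$ when $\vQ$ is uniaxial. Taking the trace gives $\lambda_2(\vQ)=-\frac13(s_1+s_2)$.

By the min-max principle, $\lambda_2$ is a Lipschitz function of $\vQ$. It is also classical that $\vM\mapsto\vM^\pm$ are Lipschitz, because
\[
 |\vM-\vN|^2=|\vM^+-\vN^+|^2+|\vM^--\vN^-|^2+2\vM^+\cdot\vN^-+2\vN^+\cdot\vM^-
\]
and the last two terms are non-negative. Hence $\vA_1,\vA_2\in W^{1,2}$ by (F1).

Finally, in \eqref{B} or \eqref{U} the matrix $s_1\vn\otimes\vn+s_2\vm\otimes\vm$, respectively $s\,\vn\otimes\vn$, has middle eigenvalue zero and differs from $\vQ$ by a multiple of $I$. It therefore equals $\vM$. In \eqref{B} its two terms are $\vM^+$ and $-\vM^-$.
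\end{proof}

\begin{lemma}\label{lem:columns}
Let $\vA$ be a rank-one field with trace $s$. For $i=1,2,3$ and $\delta>0$ define
\[
 \vv_{i,\delta}:=\frac{\vA\ve_i}{\max\{|\vA\ve_i|,\delta\}},\qquad E_{i,\delta}:=\{|\vA\ve_i|>\delta\}.
\]
\begin{enumerate}
\item[(i)] We have $\vv_{i,\delta}\in W^{1,2}\cap L^\infty(\Omega,\R^3)$. On $E_{i,\delta}$ the unit vectors $\vn$ with $\vA=s\,\vn\otimes\vn$ are exactly $\pm\vv_{i,\delta}$. Moreover
\begin{equation}\label{cover}
 \{|s|>\sqrt3\,\delta\}\subset E_{1,\delta}\cup E_{2,\delta}\cup E_{3,\delta}.
\end{equation}
\item[(ii)] Every director $\vn$ for $\vA$ is approximately differentiable almost everywhere on $\{s\neq0\}$. Almost everywhere in $\Omega$,
\begin{equation}\label{product}
 \partial_a\vA=\partial_as\;\vn\otimes\vn+s\,(\partial_a\vn\otimes\vn+\vn\otimes\partial_a\vn),\qquad\vn\cdot\partial_a\vn=0.
\end{equation}
In particular $|\nabla\vA|^2=|\nabla s|^2+2s^2|\nabla\vn|^2$.
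\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $y\mapsto y/\max\{|y|,\delta\}$ is bounded and Lipschitz, so (F1) applies. On $E_{i,\delta}$, $\vv_{i,\delta}$ is a unit vector in the range of $\vA$, which is a line. The inclusion \eqref{cover} follows from $\sum_i|\vA\ve_i|^2=s^2$.

(ii) By (i), the set $\{s\neq0\}$ is covered, up to a null set, by countably many measurable sets on each of which $\vn$ agrees with one of the Sobolev maps $\pm\vv_{i,1/k}$. So (F4) gives both the differentiability and \eqref{product} there. Almost everywhere on $\{s=0\}=\{\vA=0\}$ we have $\nabla s=0$ and $\nabla\vA=0$, again by (F4).
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\vA_1,\vA_2$ be rank-one fields with traces $s_1,s_2$ of any sign, and let $\vn,\vm$ be directors for them with $s_1s_2\,\vn\cdot\vm=0$. Then $\vQ:=\vA_1+\vA_2-\frac13(s_1+s_2)I$ belongs to $\mathcal A$, and the integrands of \eqref{IL} and \eqref{IBE} agree almost everywhere. In particular, if $\vA_2=0$ then $\vQ\in\mathcal A_u$ and $I_L(\vQ)=I_E(\vn,s_1)$.
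\end{lemma}

\begin{proof}
Clearly $\vQ\in\mathcal A$, and its eigenvalues show that $\psi_B(\vQ)=\tilde\sigma(s_1,s_2)$. The rest of the integrand of \eqref{IL} is $e(\vQ,\vQ)$, where
\[
 e(\vX,\vY):=\nabla\vX\cdot\nabla\vY+2t\,(\vX\cdot\nabla\times\vY+\vY\cdot\nabla\times\vX)+3t^2\,\vX\cdot\vY.
\]
Put $\tau=s_1+s_2$. For symmetric $\vX$ the antisymmetry of $\epsilon_{jab}$ gives $e(\vX,\tau I)=\nabla\Tr\vX\cdot\nabla\tau+3t^2\tau\Tr\vX$. Therefore
\begin{equation}\label{expand}
 e(\vQ,\vQ)=e(\vA_1,\vA_1)+e(\vA_2,\vA_2)+2e(\vA_1,\vA_2)-\tfrac13|\nabla\tau|^2-t^2\tau^2.
\end{equation}
From \eqref{product} we have $\vA_1\cdot\nabla\times\vA_1=s_1^2\,\vn\cdot\nabla\times\vn$, and hence
\[
 e(\vA_1,\vA_1)=|\nabla s_1|^2+2s_1^2w(\vn)+t^2s_1^2.
\]
The same holds for $\vA_2$ with $s_2$ and $\vm$.

Almost everywhere on $\{s_1s_2\neq0\}$ we have $\vn\cdot\vm=0$, so $\omega:=\vm^T\nabla\vn=-\vn^T\nabla\vm$. There $\vA_1\cdot\vA_2=0$, and \eqref{product} gives
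\[
 \nabla\vA_1\cdot\nabla\vA_2=-2s_1s_2|\omega|^2,\qquad
 \vA_1\cdot\nabla\times\vA_2=\vA_2\cdot\nabla\times\vA_1=s_1s_2\,\omega\cdot(\vn\times\vm).
\]
Since $|\vn\times\vm|=1$, it follows that
\[
 e(\vA_1,\vA_2)=-2s_1s_2\left(|\omega-t\,\vn\times\vm|^2-t^2\right).
\]
This also holds almost everywhere on $\{s_1s_2=0\}$, where both sides vanish. Substituting into \eqref{expand},
\[
 e(\vQ,\vQ)=2s_1^2w(\vn)+2s_2^2w(\vm)+\tfrac23\left(|\nabla s_1|^2+|\nabla s_2|^2-\nabla s_1\cdot\nabla s_2\right)
 -2s_1s_2\left(2|\omega-t\,\vn\times\vm|^2-t^2\right).
\]
Adding $\tilde\sigma$ gives the integrand of \eqref{IBE}, which reduces to that of \eqref{IE} when $s_2=0$.
\end{proof}

\section{One-dimensional Results}\label{sec:1d}

On an interval the normalised columns can be joined without jumps. In this section Sobolev functions are identified with their continuous representatives.

\begin{proposition}\label{prop:1d}
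Let $d=1$ and $s\in W^{1,2}(\Omega)$. A matrix field $\vA$ is a rank-one field with trace $s$ if and only if $\vA=s\,\vn\otimes\vn$ for some $\vn\in W^{1,2}_{loc}(\Omega\setminus\{s=0\},\Sp)$ with $\int_\Omega s^2|\vn'|^2\,dx<\infty$.
\end{proposition}

\begin{proof}
Let $\vA$ be a rank-one field with trace $s$. The sets $E_{i,\delta}$ are open and cover $\{s\neq0\}$. So each component of $\{s\neq0\}$ can be divided by points $(x_k)_{k\in\mathbb Z}$, accumulating only at its ends, such that each $[x_k,x_{k+1}]$ lies in some $E_{i,\delta}$. Put $\vn=\pm\vv_{i,\delta}$ on that interval, choosing the signs successively outwards from $x_0$ so that $\vn$ is continuous. Then $\vn\in W^{1,2}_{loc}$, and the integral is finite by Lemma \ref{lem:columns}(ii).

Conversely, let $s_\delta:={\rm sign}(s)\max\{|s|-\delta,0\}$. The map $s_\delta\,\vn\otimes\vn$ is in $W^{1,2}_{loc}$ on the open set $\{s\neq0\}$ and vanishes on the open set $\{|s|<\delta\}$. These sets cover $\Omega$, and $|(s_\delta\,\vn\otimes\vn)'|^2\leqslant|s'|^2+2s^2|\vn'|^2$. Thus these maps are bounded in $W^{1,2}(\Omega)$, and they converge uniformly to $\vA$ as $\delta\to0$.
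\end{proof}

\subsection{Uniaxial Landau-de Gennes}

\begin{theorem}[{\cite[Theorem 4.3]{Bedford}}]
For $d=1$, minimising $I_L$ over $\mathcal A_u$ is equivalent to minimising $I_E$ over
\[
 \mathcal B_1:=\left\{s\in W^{1,2}(\Omega),\ \vn\in W^{1,2}_{loc}(\Omega\setminus\{s=0\},\Sp)\ \middle|\ \int_\Omega s^2|\vn'|^2\,dx<\infty\right\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:1d}, $(s,\vn)\mapsto s\,\vn\otimes\vn$ maps $\mathcal B_1$ onto the set of rank-one fields. Now apply Lemmas \ref{lem:split} and \ref{lem:energy}.
\end{proof}

\subsection{Biaxial Landau-de Gennes}

\begin{theorem}[{\cite[Theorem 4.4]{Bedford}}]
For $d=1$, minimising $I_L$ over $\mathcal A$ is equivalent to minimising $I_{BE}$ over all $(s_1,\vn),(s_2,\vm)\in\mathcal B_1$ with $s_1\geqslant0\geqslant s_2$ and $s_1s_2\,\vn\cdot\vm=0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:1d} to each pair, and note that $s_1s_2\,\vn\cdot\vm=0$ is the same condition as $(s_1\vn\otimes\vn)(s_2\vm\otimes\vm)=0$. Lemmas \ref{lem:split} and \ref{lem:energy} then give the result.
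\end{proof}

The weights $s_1^2,s_2^2$ in this theorem are printed as $s_1,s_2$ in \cite{Bedford}. The squares are the ones which appear in the energy.

\section{Two and Three-dimensional Results}\label{sec:23d}

When $d>1$ the signs cannot always be matched, and we make no attempt to match them. It is enough to change column across sets of finite area.

\begin{proposition}\label{prop:lift}
Every rank-one field $\vA$, with trace $s$, has a director $\vn$ with the following property: for each $\epsilon>0$, $\vn$ agrees almost everywhere on $\{|s|>\epsilon\}$ with a map in $SBV^2(\Omega,\R^3)$. In particular $\vn\in SBV^2_{loc}(\Omega\setminus C_s,\Sp)$.
\end{proposition}

\begin{proof}
Apply (F2) to the three Sobolev functions $|\vA\ve_i|$, and choose $\delta_k\downarrow0$ such that every $E_{i,\delta_k}$ has finite perimeter in $\Omega$. List the pairs $(E_{i,\delta_k},\vv_{i,\delta_k})$ in a single sequence $(E_j,\vv_j)_{j\geqslant1}$. By \eqref{cover} the $E_j$ cover $\{s\neq0\}$. Define
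\begin{equation}\label{formula}
 \vn:=\sum_{j\geqslant1}\vv_j\,\chi_{E_j}\prod_{l<j}(1-\chi_{E_l})\quad\text{on }\{s\neq0\},
\end{equation}
and $\vn:=\ve_1$ elsewhere. Thus $\vn(x)=\vv_j(x)$ for the first $j$ with $x\in E_j$, so $\vn$ is a director for $\vA$ by Lemma \ref{lem:columns}(i).

Given $\epsilon>0$, take $k$ with $\sqrt3\,\delta_k<\epsilon$. By \eqref{cover}, three of the sets $E_j$ cover $\{|s|>\epsilon\}$, so on this set $\vn$ equals a partial sum of \eqref{formula}. Every partial sum lies in $SBV^2(\Omega,\R^3)$ by (F2) and (F3). The last assertion follows from \eqref{below}.
\end{proof}

\subsection{Uniaxial Landau-de Gennes}

\begin{theorem}[{\cite[Theorem 5.8]{Bedford}}]\label{thm:uni}
Let $\Omega\subset\R^d$ be a bounded domain with $d=2,3$. Then minimising $I_L$ over $\mathcal A_u$ is equivalent to minimising $I_E$ over
\[
 \mathcal B:=\left\{s\in W^{1,2}(\Omega),\ \vn\in SBV^2_{loc}(\Omega\setminus C_s,\Sp)\ \middle|\ s\,\vn\otimes\vn\in W^{1,2}(\Omega,\R^{3\times3})\right\}.
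\]
\end{theorem}

\begin{proof}
Let $\vQ\in\mathcal A_u$. Lemma \ref{lem:split} gives a rank-one field $\vA$, with trace $s$, such that $\vQ=\vA-\frac s3I$. If $\vn$ is the director for $\vA$ from Proposition \ref{prop:lift}, then $(s,\vn)\in\mathcal B$ and \eqref{U} holds. Conversely, if $(s,\vn)\in\mathcal B$ then $s\,\vn\otimes\vn$ is a rank-one field. By Lemma \ref{lem:energy}, \eqref{U} defines some $\vQ\in\mathcal A_u$ with $I_L(\vQ)=I_E(\vn,s)$.
\end{proof}

\subsection{Biaxial Landau-de Gennes}

\begin{theorem}[{\cite[Theorem 5.9]{Bedford}}]\label{thm:bi}
Let $\Omega\subset\R^d$ be a bounded domain with $d=2,3$. Then minimising $I_L$ over $\mathcal A$ is equivalent to minimising $I_{BE}$ over all $(s_1,\vn),(s_2,\vm)\in\mathcal B$ with $s_1\geqslant0\geqslant s_2$ and $s_1s_2\,\vn\cdot\vm=0$.
\end{theorem}

\begin{proof}
Let $\vQ\in\mathcal A$, and apply Proposition \ref{prop:lift} to each of the fields $\vA_1,\vA_2$ of Lemma \ref{lem:split}. This gives $(s_1,\vn),(s_2,\vm)\in\mathcal B$. Since $\vA_1\vA_2=0$ we have $s_1s_2\,\vn\cdot\vm=0$, so \eqref{B} holds. The converse and the equality of the energies are Lemma \ref{lem:energy}.
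\end{proof}

\subsection*{The jump set and the isotropic set}

We close with two observations which are not needed for the theorems.

First, as in \cite{Bedford}, the only jumps are reversals of sign. Let $(s,\vn)\in\mathcal B$ and $\vA=s\,\vn\otimes\vn$. Then $\mathcal H^{d-1}$-almost every $x\in S_\vn\setminus C_s$ is a jump point of $\vn$ and a Lebesgue point of the Sobolev maps $s$ and $\vA$ \cite[Theorem 3.78]{AFP}. Averaging over the two half-balls at $x$ gives $s(x)\,\vn_\pm\otimes\vn_\pm=\vA(x)$. Since $s(x)\neq0$ by \eqref{below}, and $\vn_+\neq\vn_-$, we conclude that $\vn_+=-\vn_-$.

Second, the first assertion of Proposition \ref{prop:lift} says more than the local statement in the definition of $\mathcal B$. For constant $s\neq0$ it gives a director in $SBV^2(\Omega,\Sp)$ on any bounded domain, which also follows from \cite{IL}. For variable $s$ it remains informative even when $\Omega\setminus C_s$ is empty, and this can happen with $s>0$ almost everywhere. To see this, let $d\geqslant2$ and take a non-negative $h\in W^{1,2}(\R^d)$ which tends to infinity at the origin. For a dense sequence $(x_k)$ in $\Omega$, put
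\[
 s:=\Big(1+\sum_k2^{-k}h(\cdot-x_k)\Big)^{-1}.
\]
Then $s\in W^{1,2}(\Omega)$ and $s>0$ almost everywhere, but each set $\{s\leqslant\epsilon\}$ is dense, so $\Omega\subset C_s$. This also disproves the conjecture, made in Section 5 of the arXiv version of \cite{Bedford}, that $C_s\setminus\{s=0\}$ is always $\mathcal H^{d-1}$-negligible.

\end{document}
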